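\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\numberwithin{equation}{section}

\title{Point configurations and permutation representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_{r,n}$ be the moduli space of $n$ ordered points in $\PP^{r-1}$,
with $r$ and $n$ coprime. We ask whether each of its cohomology groups
is a permutation representation of $S_n$, as is known for $r=2$. For the
plane and $n\ge7$, this holds if and only if $n$ is even. For every
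$r\ge6$ it fails for all $n\ge 2r(r+2)$, and for $r=4,5$ it fails in the
same range outside two residue classes. The obstruction is a coefficient
of the equivariant Poincar\'e polynomial which turns out to be the
Alexander polynomial of a torus knot.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric groups act on the cohomology of many varieties met in moduli
theory and combinatorics, and they often permute a basis in each degree.
This happens for permutohedral varieties \cite{Stembridge}. For regular
semisimple Hessenberg varieties it is part of the Shareshian--Wachs
conjecture \cite{SW,BC}, whose proof appeared recently in the preprint
\cite{OpenAI}. The total cohomology of $\overline{M}_{0,n}$ is a
permutation representation by Castravet and Tevelev \cite{CT}. Choi, Kiem
and Lee \cite{CKL} asked whether each $H^{2k}(\overline{M}_{0,n})$ is
one, and proved it for $k\le3$.

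This paper treats the same question for the classical spaces of point
configurations
\[
 X_{r,n}=(\PP^{r-1})^n/\!\!/SL_r,\qquad \gcd(r,n)=1,
\]
see \cite{DO}. Kirwan \cite{Kirwan} determined their Betti numbers. For
$r=2$ the characters are known \cite{BM}, and the answer is affirmative.
We know of no earlier treatment of the question in the range
$3\le r\le n-3$.

For the plane we answer it completely. If $n\ge7$, the middle cohomology
of $X_{3,n}$ is a permutation representation exactly when $n$ is even,
while all the other cohomology groups, and the total cohomology, always
are. For $r\ge4$ and $n\ge 2r(r+2)$ we show that the answer is negative,
apart from the cases $r\in\{4,5\}$, $n\equiv r\pm1\pmod{2r}$, which we
leave undecided.

Section \ref{sec:BG} fixes the notation and states the facts that we
quote. In Section \ref{sec:Young}, we expand the cohomology in Young
permutation modules by factorizing a $q$-series in a quantum torus, and
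work out two examples. Section \ref{sec:rows} describes the permutation
representations whose constituents have at most $r$ rows. Sections
\ref{sec:I} and \ref{sec:II} combine the two, first for the plane and then
in higher dimensions.

The smallest case of our obstruction is the polynomial $1-q+q^2$. It is
familiar as a graded trace on the cohomology of the del Pezzo surface of
degree six, and as a non-positive coefficient of a quantum greedy basis
\cite{LLRZ}. In our setting it is not a trace, and the signs of character
values do not suffice to detect the failure.

\section{Backgrounds}
\label{sec:BG}

\subsection{Point configurations}

Cohomology is taken with complex coefficients. A configuration in
$Y_{r,n}=(\PP^{r-1})^n$ is \emph{semistable} if every subspace
$W\subset\C^r$ contains at most $n\dim W/r$ of its points. If $n>r$ and
$\gcd(r,n)=1$, then $PGL_r$ acts freely on the semistable locus
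$Y^{ss}_{r,n}$. The quotient $X_{r,n}$ is smooth and projective of
dimension $(r-1)(n-r-1)$, and $S_n$ acts on it by relabeling the points.

We use the following results of Kirwan \cite[\S\S5 and 16]{Kirwan}, valid
for all $r\ge1$ and $n\ge0$. Each configuration determines a unique flag
$0=W_0\subset\dots\subset W_s=\C^r$, with $r_i=\dim W_i/W_{i-1}>0$, such
that
\begin{itemize}
 \item the $n_i$ points lying in $W_i$ but not in $W_{i-1}$ project to a
       semistable configuration in $W_i/W_{i-1}$;
 \item $n_1/r_1>\dots>n_s/r_s$.
\end{itemize}
Fixing the $r_i$ and the $s$ sets of labels gives, when nonempty, a smooth
stratum of codimension $\sum_{i<j}(n_i-r_i)r_j$. Its $GL_r$-equivariant
cohomology is $\bigotimes_iH^*_{GL_{r_i}}(Y^{ss}_{r_i,n_i})$. The
equivariant Gysin sequences of this stratification break into short exact
sequences, and all these groups vanish in odd degrees.

\subsection{Representations of symmetric groups}

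Our reference is \cite{Macdonald}. We write $S^\mu$ for the irreducible
representations of $S_n$, and $M^\lambda=\C[S_n/S_\lambda]$ for the
\emph{Young permutation modules}. The Frobenius characteristic of
$M^\lambda$ is $\ch M^\lambda=h_\lambda=h_{\lambda_1}h_{\lambda_2}\cdots$.
A \emph{permutation representation} is a direct sum of modules
$\C[S_n/H]$, where the subgroups $H$ are arbitrary.

Put $b(\lambda)=\sum_i(i-1)\lambda_i$. If $S^\mu$ occurs in $M^\lambda$,
then $\mu$ dominates $\lambda$. In particular $b(\mu)\le b(\lambda)$, and
$\mu$ has no more rows than $\lambda$.

Fix $r$, and write partitions with at most $r$ rows as $r$-tuples. For a
representation $V$ of $S_n$ and a symmetric polynomial $f$ of degree $n$
in $x_1,\dots,x_r$, we define $\langle V,f\rangle$ by linearity in $f$,
letting $\langle V,s_\mu\rangle$ be the multiplicity of $S^\mu$ in $V$.
If all constituents of $V$ have at most $r$ rows, Young's rule gives
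\begin{equation}
 \label{eq:pairing}
 \ch V=\sum_{\lambda=(\lambda_1,\dots,\lambda_r)}
 \langle V,m_\lambda\rangle\,h_\lambda ,
\end{equation}
where $m_\lambda$ is the monomial symmetric polynomial. Finally, we put
$(q)_r=\prod_{k=1}^r(1-q^k)$ and $\N=\{0,1,2,\dots\}$.

\section{Young coefficients and their examples}
\label{sec:Young}

We now write the cohomology of $X_{r,n}$ as an integer combination of
Young permutation modules. The coefficients are given by a finite
alternating sum, which can be evaluated for the partitions that we need.

\subsection{A formula for the Young coefficients}

Consider the series
\[
 A_{r,n}=\sum_kq^k\ch H^{2k}_{GL_r}(Y_{r,n}),\qquad
 B_{r,n}=\sum_kq^k\ch H^{2k}_{GL_r}(Y^{ss}_{r,n}).
\]
As a graded $S_n$-module, $H^*_{GL_r}(Y_{r,n})$ is
$H^*(BGL_r)\otimes H^*(\PP^{r-1})^{\otimes n}$. Hence
\begin{equation}
 \label{eq:A}
 A_{r,n}=\frac1{(q)_r}\sum_{\alpha\in\N^r,\ |\alpha|=n}
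 q^{\sum_i(r-i)\alpha_i}\,h_{\alpha_1}\cdots h_{\alpha_r}.
\end{equation}
The group $S_n$ permutes transitively the strata with given numbers
$(r_i,n_i)$, and its action commutes with the Gysin maps. Therefore
\begin{equation}
 \label{eq:HN}
 A_{r,n}=\sum_{n_1/r_1>\dots>n_s/r_s}
 q^{\sum_{i<j}(n_i-r_i)r_j}\,B_{r_1,n_1}\cdots B_{r_s,n_s},
\end{equation}
where $\sum r_i=r$ and $\sum n_i=n$.

Whenever $X_{r,n}$ is mentioned, we assume $n>r\ge2$ and $\gcd(r,n)=1$.
Since scalar matrices act trivially, we then have
\[
 \sum_kq^k\ch H^{2k}(X_{r,n})=(1-q)B_{r,n}.
\]
By \eqref{eq:HN}, each constituent of $H^{2k}(X_{r,n})$ occurs in the
coefficient of $q^k$ in \eqref{eq:A}. Thus
\begin{equation}
 \label{eq:constituents}
 S^\mu\subset H^{2k}(X_{r,n})\quad\Longrightarrow\quad
 \text{$\mu$ has at most $r$ rows and $b(\mu)\le k$.}
\end{equation}
We define the \emph{Young coefficients} of $X_{r,n}$ by
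\[
 c_\lambda(q)=\sum_k\langle H^{2k}(X_{r,n}),m_\lambda\rangle\,q^k,
\]
so that $(1-q)B_{r,n}=\sum_\lambda c_\lambda(q)h_\lambda$ by
\eqref{eq:pairing}.

For $U\subset\{1,\dots,r-1\}$, let $\beta_U(q)=\sum_wq^{\mathrm{inv}(w)}$,
the sum being over the permutations $w\in S_r$ with descent set $U$. For
$\alpha\in\N^r$ with $|\alpha|=n$, put
\[
 U(\alpha)=\{\,k\mid 1\le k<r,\ \alpha_1+\dots+\alpha_k>nk/r\,\}.
\]

\begin{prop}
 \label{prop:formula}
 With $\alpha$ running over the distinct rearrangements of $\lambda$,
 \begin{equation}
  \label{eq:formula}
  c_\lambda(q)=\frac{1-q}{(q)_r}\sum_\alpha(-1)^{|U(\alpha)|}\,
  \beta_{U(\alpha)}(q^{-1})\,q^{\sum_i(r-i)\alpha_i}.
 \end{equation}
\end{prop}

\begin{proof}
 The first step is the inversion of the Harder--Narasimhan recursion due
 to Zagier \cite{Zagier} and Reineke \cite{Reineke}. We include the
 argument, since our coefficients are symmetric functions. Consider formal
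 series in symbols $y^e$, where $e=(0,0)$ or $e=(r',n')$ with $r'\ge1$,
 $n'\ge0$, multiplied by the rule
 \[
  y^{(r',n')}y^{(r'',n'')}=q^{(n'-r')r''}y^{(r'+r'',\,n'+n'')}.
 \]
 The \emph{slope} of $(r',n')$ is $n'/r'$. Put $\theta=n/r$. The series
 with constant term $1$ whose other terms have slope $>\theta$ form a
 group $G_>$, and those with slopes $\le\theta$ form a group $G_\le$. By
 \eqref{eq:HN}, the series $A=1+\sum A_ey^e$ factorizes as $A=A_>A_\le$
 with $A_>\in G_>$ and $A_\le\in G_\le$, and the coefficient of
 $y^{(r,n)}$ in $A_\le$ is $B_{r,n}$. Let
 \[
  \Sigma=\sum_{s\ge0}(-1)^s\sum_{e_1,\dots,e_s}
  A_{e_1}y^{e_1}\cdots A_{e_s}y^{e_s}\in G_>,
 \]
 where the $e_i$ are nonzero and all sums $e_1+\dots+e_i$, $1\le i\le s$,
 have slope $>\theta$. The terms of slope $>\theta$ in $\Sigma A$ cancel
 in pairs, so $\Sigma A\in G_\le$. Then
 $\Sigma A_>=(\Sigma A)A_\le^{-1}$ lies in both groups and equals $1$.
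 Thus $A_\le=\Sigma A$.

 Take the coefficient of $y^{(r,n)}$, insert \eqref{eq:A}, and concatenate
 the $s$ exponent vectors into one vector $\alpha$. This gives
 \[
  B_{r,n}=\sum_{|\alpha|=n}q^{\sum_i(r-i)\alpha_i}\,h_\alpha
  \sum_{J\subset U(\alpha)}(-1)^{|J|}
  \frac{q^{-\sum_{i<j}r_ir_j}}{(q)_{r_1}\cdots(q)_{r_s}},
 \]
 where $(r_1,\dots,r_s)$ is the composition of $r$ whose set of proper
 partial sums is $J$. The $q$-multinomial coefficient
 $(q)_r/\prod_i(q)_{r_i}$ is palindromic of degree $\sum_{i<j}r_ir_j$ and
 equals $\sum_{U\subset J}\beta_U(q)$ \cite[\S2.2]{Stanley}. So the last
 fraction is $(q)_r^{-1}\sum_{U\subset J}\beta_U(q^{-1})$, and
 \eqref{eq:formula} follows by inclusion--exclusion.
\end{proof}

For $u\ge1$, put $\Pi_u=\prod_{k=1}^{r-1}(1-q^{u-k})$. Note that
$\Pi_u=0$ for $u<r$, and $\Pi_r=(q)_{r-1}$.

\begin{prop}
 \label{prop:two-gaps}
 Let $\lambda=(a+u,a,\dots,a,a-v)$ be a partition of $n$ with $u,v\ge0$.
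 Then $c_\lambda(q)=q^{b(\lambda)}F_{u,v}(q)$, where $F_{u,v}=F_{v,u}$
 and, for $u>v$,
 \begin{equation}
  \label{eq:F}
  F_{u,v}=\frac{1-q}{(q)_r}\times
  \begin{cases}
   \Pi_u & \text{if } v=0,\\[3pt]
   \dfrac{1-q^{rv}}{1-q^v}\,\Pi_u-q^{(r-1)v}\,\Pi_{u-v} & \text{if } v\ge1.
  \end{cases}
 \end{equation}
\end{prop}

\begin{proof}
 We have $n=ra+u-v$, so $u\ne v$. Let $\alpha$ have the entry $a+u$ at
 position $i$ and the entry $a-v$ at position $j$. The exponent of $q$ in
 \eqref{eq:formula} is $b(\lambda)+u(r-i)+v(j-1)$.

 Suppose $u>v$. The number $\alpha_1+\dots+\alpha_k-ka$ is at most $0$
 for $k<i$ and at least $u-v$ for $k\ge i$. Hence
 $U(\alpha)=\{i,\dots,r-1\}$. A permutation with this descent set
 increases to $w_i=r$ and then decreases, so with $m=r-i$ we get
 \[
  \beta_{U(\alpha)}(q)=q^{\binom{m+1}2}\frac{(q)_{r-1}}{(q)_m(q)_{r-1-m}}.
 \]
 Call this polynomial $\beta_m(q)$. The $q$-binomial theorem says that
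 \[
  \sum_{m=0}^{r-1}(-1)^m\beta_m(q^{-1})z^m=\prod_{k=1}^{r-1}(1-zq^{-k}).
 \]
 If $v=0$, the rearrangement is determined by $i$, and we take $z=q^u$.
 If $v\ge1$, the sum over $j\ne i$ contributes the factor
 $(1-q^{rv})/(1-q^v)-q^{v(r-1-m)}$, and we take $z=q^u$ and $z=q^{u-v}$.

 If $u<v$, the same reasoning gives $U(\alpha)=\{1,\dots,j-1\}$ and
 $\beta_{U(\alpha)}=\beta_{j-1}$. The substitution
 $(i,j)\mapsto(r+1-j,r+1-i)$ turns the sum into the one for $(v,u)$.
\end{proof}

\subsection{Example 1 --- points on a line}

Let $r=2$, with $n$ odd. Every $\lambda$ has the form $(a+u,a)$ with $u$
odd, and
\[
 c_\lambda(q)=q^a\,\frac{1-q^{u-1}}{1-q^2}\in\N[q].
\]
This recovers the known fact that each $H^{2k}(X_{2,n})$ is a direct sum
of Young permutation modules.

\subsection{Example 2 --- seven points in the plane}
\label{sec:seven}

For $r=3$, Proposition \ref{prop:two-gaps} covers all partitions. The
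nonzero Young coefficients of $X_{3,7}$ are
\begin{align*}
 c_{(7,0,0)}&=1+q^2+q^3+q^4+q^6, & c_{(4,3,0)}&=q^3,\\
 c_{(6,1,0)}&=q+q^2+q^3+q^4+q^5, & c_{(5,1,1)}&=q^3,\\
 c_{(5,2,0)}&=q^2-q^3+q^4.
\end{align*}
The even Betti numbers are thus $1,7,29,64,29,7,1$, and
\begin{equation}
 \label{eq:seven}
 \ch H^6(X_{3,7})=h_7+h_6h_1-h_5h_2+h_4h_3+h_5h_1^2 .
\end{equation}
On a permutation with $z_i$ cycles of length $i$, the character of
\eqref{eq:seven} takes the value
\[
 1+z_1+\binom{z_1}2+\binom{z_1}3+(z_1-1)z_2+z_3 ,
\]
which is nonnegative throughout $S_7$. The minus sign in
\eqref{eq:seven} does not by itself exclude a permutation basis either.
For instance, the three pairings of four letters afford
$h_4-h_3h_1+h_2^2$. We therefore need to know which subgroups can occur as
stabilizers, and this is the subject of the next section.

\section{Permutation representations with few rows}
\label{sec:rows}

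By \eqref{eq:constituents}, a summand $\C[S_n/H]$ of the cohomology of
$X_{r,n}$ has only constituents with at most $r$ rows. Theorem
\ref{thm:blocks} shows that, under a mild extra condition, such an $H$ lies
between a Young subgroup with at most $r$ factors and its normalizer.

\subsection{Blocks of a subgroup}

Let $H\subset S_n$. Two letters are in the same \emph{block} of $H$ if they
are equal or their transposition lies in $H$. This is an equivalence
relation. If $\nu$ is the partition formed by the block sizes, then $H$
contains the Young subgroup $S_\nu$ of its blocks, and $\Gamma=H/S_\nu$ is
a group of permutations of the blocks preserving their sizes.

We say that a set $T$ \emph{supports} a permutation if the permutation
fixes all letters outside $T$. We use three elementary facts.
\begin{itemize}
 \item[(a)] Suppose that $g$ permutes a family of disjoint sets and is
   supported by $T$. If one of the sets has at least two elements and
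   meets $T$ in exactly one letter, then $g$ fixes that letter. Indeed
   $g$ fixes the rest of the set, hence preserves the set.
 \item[(b)] If the sets of letters moved by two permutations have exactly
   one letter in common, then their commutator is a $3$-cycle.
 \item[(c)] A group generated by $3$-cycles is the product of the
   alternating groups on its orbits.
\end{itemize}

\begin{theorem}
 \label{thm:blocks}
 Suppose that all constituents of $\C[S_n/H]$ have at most $r$ rows. Then
 $H$ has at most $r$ blocks in each of the following cases:
 \begin{itemize}
  \item[(i)] $r=3$ and $n\ge7$;
  \item[(ii)] some constituent $S^\mu$ has $\mu_r\ge r+3$.
 \end{itemize}
\end{theorem}

\begin{proof}
 Let $T$ be a set of $r+1$ letters. The antisymmetrizer of $\Sym(T)$ kills
 every $S^\mu$ with at most $r$ rows, so it kills the trivial coset in
 $\C[S_n/H]$. Hence $T$ supports an odd element of $H$.

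 Assume that $H$ has more than $r$ blocks. Let $t$ be the number of blocks
 of size at least two, and let $Z$ be the union of the other blocks. Choose
 $T$ with letters in distinct blocks, using as many blocks of size at least
 two as possible. By (a), the odd element is supported by $T\cap Z$. Since
 $Z$ supports no transposition of $H$, we have $|T\cap Z|\ge4$. Thus
 $m=r+1-t\ge4$, and
 \begin{equation}
  \label{eq:odd}
  \text{every $m$-element subset of $Z$ supports an odd element of $H$.}
 \end{equation}

 In case (i) this forces $t=0$, and every set of four letters supports a
 $4$-cycle of $H$. As $n\ge7$, fact (b) gives a $3$-cycle in $H$. Together
 with a $4$-cycle on a set containing its letters, it generates a copy of
 $S_4$. So $H$ contains a transposition, which contradicts $t=0$.

 In case (ii) we bound $|Z|$. The $3$-cycles of $H$ supported by $Z$
 generate $\prod_i\Alt(Z_i)$, with disjoint sets $Z_i$ of size at least
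 three which are permuted by $H$. Each $Z_i$ has fewer than $m$ elements,
 since otherwise $\Sym(Z_i)\subset H$ by \eqref{eq:odd}. There are fewer
 than $m$ sets $Z_i$, by \eqref{eq:odd} and (a).

 To $Z'=Z\setminus\bigcup Z_i$ we apply Bochert's argument \cite{Bochert}.
 Let $Z''\subset Z'$ be maximal among the subsets supporting no nontrivial
 element of $H$. Suppose that $Z'\setminus Z''$ supports an element of $H$
 which moves a letter $x$. By maximality, so does $Z''\cup\{x\}$. Then (b)
 yields a $3$-cycle supported by $Z'$, which is impossible. So both $Z''$
 and $Z'\setminus Z''$ have fewer than $m$ elements, and
 \[
  |Z|\le(m-1)^2+2(m-1)=m^2-1 .
 \]
 Now $S^\mu\subset M^\nu$, so $\mu$ dominates $\nu$ and
 \[
  (m-1)\mu_r\le\mu_{t+1}+\dots+\mu_r\le|Z|.
 \]
 Hence $\mu_r\le m+1\le r+2$, contrary to (ii).
\end{proof}

\subsection{Multiplicities}

Suppose that $H$ has exactly $r$ blocks, and regard $\Gamma$ as a group of
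permutation matrices in $GL_r$. Let $V_\mu$ be the irreducible
$GL_r$-module of highest weight $\mu$, and $V_\mu[\nu]$ its weight space of
weight $\nu$. The $\nu$-weight space of $(\C^r)^{\otimes n}$ is $M^\nu$,
and its $\Gamma$-invariant part is $\C[S_n/H]$. Schur--Weyl duality gives
\begin{equation}
 \label{eq:SW}
 \langle\C[S_n/H],s_\mu\rangle=\dim V_\mu[\nu]^\Gamma .
\end{equation}

For $\gamma\in\Gamma$, attach a variable $x_C$ to each cycle $C$ of
$\gamma$, and let $\nu_C$ be the common value of $\nu$ on $C$. Let $x$ be
the diagonal matrix with entry $x_C$ at the positions in $C$. Only the
weight spaces preserved by $\gamma$ contribute to the trace of $\gamma x$.
So, viewing a symmetric polynomial $f$ as a class function on $GL_r$, we
obtain from \eqref{eq:SW}
\begin{equation}
 \label{eq:trace}
 \langle\C[S_n/H],f\rangle=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}
 \Bigl[\prod_Cx_C^{|C|\nu_C}\Bigr]f(\gamma x),
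\end{equation}
where the bracket extracts a coefficient. For later use we record that
\begin{equation}
 \label{eq:det-tr}
 \det(\gamma x)=\sgn(\gamma)\prod_Cx_C^{|C|},\qquad
 \tr\bigl((\gamma x)^k\bigr)=\sum_{C:\ |C|\text{ divides }k}|C|\,x_C^k
 \quad(k\in\mathbb{Z}).
\end{equation}

\section{Cohomology and permutations I --- the plane}
\label{sec:I}

The action of $S_{2m}$ on the splittings of $2m$ letters into two
unordered halves has the characteristic
\begin{equation}
 \label{eq:halves}
 h_2[h_m]=\frac12\Bigl(h_m^2+\sum_{j=0}^{2m}(-1)^jh_jh_{2m-j}\Bigr),
\end{equation}
as follows from $h_2=(p_1^2+p_2)/2$. The case of eight points shows how
this representation enters. Proposition \ref{prop:two-gaps} gives
\begin{align*}
 \ch H^8(X_{3,8})&=h_8+2h_7h_1+h_6h_2-h_5h_3+h_4^2+h_5h_2h_1\\
 &=h_2[h_4]+3h_7h_1+h_5h_2h_1 .
\end{align*}
So the minus sign is absorbed, and $H^8(X_{3,8})$ is a permutation
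representation of dimension $35+24+168=227$. Whether this can be done in
general depends on the parity of $n$.

\begin{theorem}
 \label{thm:plane}
 Let $n\ge7$ be prime to $3$.
 \begin{itemize}
  \item[(i)] Each $H^{2k}(X_{3,n})$ with $k\ne n-4$ is a direct sum of
    Young permutation modules, and so is the total cohomology.
  \item[(ii)] The middle cohomology $H^{2n-8}(X_{3,n})$ is not a direct sum
    of Young permutation modules. It is a permutation representation if
    and only if $n$ is even.
 \end{itemize}
\end{theorem}

\begin{proof}
 For a partition $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of $n$, let $u$
 be the larger and $v$ the smaller of $\lambda_1-\lambda_2$ and
 $\lambda_2-\lambda_3$. Then $3\nmid u-v$ and $b(\lambda)=n-u-v$. By
 Poincar\'e duality, $c_\lambda(q)$ is palindromic about $q^{n-4}$. So it
 suffices to study the coefficients $\phi_i$ of $q^i$ in $F_{u,v}$ for
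 $i\le u+v-4$, the last of which belongs to the middle cohomology.

 Let $\pi(i)$ be the number of solutions of $2x+3y=i$ in $\N^2$. Then
 \begin{equation}
  \label{eq:mono}
  \pi(i)\ge\pi(i-s)\qquad\text{if $s=0$ or $s\ge2$.}
 \end{equation}
 By \eqref{eq:F}, the product $(1-q^2)(1-q^3)F_{u,v}$ equals
 $(1-q^{u-1})(1-q^{u-2})$ for $v=0$, and
 \[
  1+q^v-q^{u-2}-q^{u-1}-q^{u+2v-2}-q^{u+2v-1}+q^{2u+v-3}+q^{2u+2v-3}
 \]
 for $v\ge1$. In the range $i\le u+v-4$ we therefore have
 \begin{equation}
  \label{eq:phi}
  \phi_i=\begin{cases}
   \pi(i)&\text{if }v=0,\\
   \pi(i)+\pi(i-v)-\pi(i-u+1)-\pi(i-u+2)&\text{if }v\ge1.
  \end{cases}
 \end{equation}
 Let $v\ge1$. If $u-v\ge2$, then $\pi(i)\ge\pi(i-u+1)$ and
 $\pi(i-v)\ge\pi(i-u+2)$ by \eqref{eq:mono}, because $u-v\ne3$. If $u-v=1$,
 then $\phi_i=\pi(i)-\pi(i-v+1)$, which is nonnegative unless $v=2$. Hence
 every $F_{u,v}$ has nonnegative coefficients except
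 \[
  F_{3,2}=1-q+q^2 .
 \]
 For $n\ge7$, exactly one partition $\lambda^\circ$ of $n$ has
 $(u,v)=(3,2)$, namely
 \[
  \lambda^\circ=(a+3,a,a-2)\ \text{ if }n=3a+1,\qquad
  \lambda^\circ=(a+2,a,a-3)\ \text{ if }n=3a-1 .
 \]
 The only negative coefficient is thus the coefficient $-1$ of
 $h_{\lambda^\circ}$ in the middle cohomology $V$. As $F_{3,2}(1)=1$, this
 proves (i) and the first assertion of (ii).

 Suppose that $n$ is odd, so that $\lambda^\circ$ has exactly one odd part.
 If $\C[S_n/H]$ is a summand of $V$, then $H$ has at most three blocks by
 \eqref{eq:constituents} and Theorem \ref{thm:blocks}. There cannot be
 three blocks of equal size, so $|\Gamma|\le2$. Hence $\ch\C[S_n/H]$ is
 either $h_\nu$ or $h_2[h_m]h_{n-2m}$. By \eqref{eq:halves}, its negative
 coefficients occur only at partitions with at least two odd parts. In
 particular the coefficient of $h_{\lambda^\circ}$ is nonnegative, and $V$
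 is not a sum of such modules.

 Suppose that $n$ is even. The parts of $\lambda^\circ$ are then $m+1$,
 $m-1$, $m'$, with $m$ and $m'$ even and $|m-m'|=4$. Consider the
 permutation character
 \[
  \Theta=h_2[h_m]h_{m'}=\sum_{j=0}^m(-1)^jh_{m+j}h_{m-j}h_{m'} .
 \]
 Its terms belong to distinct partitions, and the term $j=1$ is
 $-h_{\lambda^\circ}$. We claim that every term with $j$ even has a
 positive coefficient in $\ch V$. For such a term, $u$ and $v$ are even and
 $u+v\ge4$, so $u\ge4$. If $v=0$, the coefficient is $\pi(u-4)\ge1$. If
 $v\ge2$, then by \eqref{eq:phi} and \eqref{eq:mono} it is
 \[
  \bigl(\pi(u+v-4)-\pi(v-3)\bigr)+\bigl(\pi(u-4)-\pi(v-2)\bigr)
  \ge\pi(v)-\pi(v-3)=1 .
 \]
 This proves the claim. Thus $\ch V-\Theta$ is a nonnegative integer
 combination of the $h_\lambda$, and $V$ is a permutation representation.
\end{proof}

\section{Cohomology and permutations II --- higher dimensions}
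\label{sec:II}

\subsection{Torus knots}

For coprime integers $p,r\ge2$, let
\[
 \Delta_{p,r}(q)=\frac{(1-q)(1-q^{pr})}{(1-q^p)(1-q^r)}=1-q+\cdots
\]
be the Alexander polynomial of the $(p,r)$ torus knot. The exceptional
polynomial $F_{3,2}$ of Section \ref{sec:I} is $\Delta_{2,3}$. For points
in $\PP^3$, formula \eqref{eq:F} gives
\[
 F_{4,3}=1-q+q^3-q^5+q^6=\Delta_{3,4}(q).
\]

The pattern persists for all $r\ge3$. Suppose that
\begin{equation}
 \label{eq:setup}
 n=ra+u-v,\qquad \{u,v\}=\{r,p\},\qquad 2\le p<r,\qquad a\ge r,
\end{equation}
and put $\lambda=(a+u,a,\dots,a,a-v)$. Note that $\gcd(p,r)=1$. Since
$\Pi_r=(q)_{r-1}$ and $\Pi_{r-p}=0$, Proposition \ref{prop:two-gaps} gives
\begin{equation}
 \label{eq:Alexander}
 c_\lambda(q)=q^{b(\lambda)}\Delta_{p,r}(q).
\end{equation}
To make use of \eqref{eq:trace}, we replace $m_\lambda$ by the class
function
\[
 f(g)=(\det g)^a\,\tr(g^u)\,\tr(g^{-v}).
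\]
We have $f=m_\lambda+m_\kappa$, where $\kappa$ is the partition with one
part $a+u-v$ and $r-1$ parts $a$. Because $F_{r-p,0}=0$, the coefficient
$c_\kappa$ vanishes. Hence
\begin{equation}
 \label{eq:f}
 \sum_k\langle H^{2k}(X_{r,n}),f\rangle\,q^k=q^{b(\lambda)}\Delta_{p,r}(q).
\end{equation}

\subsection{Failure of the permutation property}

\begin{theorem}
 \label{thm:higher}
 Let $r\ge3$, and let $n\ge2r(r+2)$ be prime to $r$. If $r\le5$, assume
 also that $n\not\equiv r\pm1\pmod{2r}$. Then some $H^{2k}(X_{r,n})$ is not
 a permutation representation of $S_n$.
\end{theorem}

\begin{proof}
 There are two consecutive integers $a$ with $|n-ra|<r$. If
 $n\not\equiv r\pm1\pmod{2r}$, we take the even one, and then
 $|n-ra|\le r-2$. Otherwise we take the odd one, and then $|n-ra|=1$. In
 both cases \eqref{eq:setup} holds with $p=r-|n-ra|$, and $a\ge2r+4$.

 Put $k=b(\lambda)+1$ and $V=H^{2k}(X_{r,n})$. By \eqref{eq:f},
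 $\langle V,f\rangle=-1$. If $V$ is a permutation representation, it has a
 summand $\C[S_n/H]$ with
 \[
  I:=\langle\C[S_n/H],f\rangle<0 .
 \]
 The polynomial $f$ is divisible by $(x_1\cdots x_r)^{a-v}$, so it is a
 combination of Schur polynomials $s_\mu$ with $\mu_r\ge a-v\ge r+4$. One
 of these $S^\mu$ occurs in $\C[S_n/H]$. By \eqref{eq:constituents} and
 Theorem \ref{thm:blocks}, $H$ has at most $r$ blocks, and it has exactly
 $r$ because $\mu$ has $r$ rows. Now \eqref{eq:trace} and
 \eqref{eq:det-tr} give
 \begin{equation}
  \label{eq:I}
  I=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\sgn(\gamma)^a
  \Bigl[\prod_Dx_D^{|D|(\nu_D-a)}\Bigr]
  \sum_{C,C'}|C|\,|C'|\,x_C^u\,x_{C'}^{-v}.
 \end{equation}
 Here $C$, $C'$, $D$ run over the cycles of $\gamma$, with $|C|$ dividing
 $u$ and $|C'|$ dividing $v$. If $a$ is even, every term is nonnegative,
 and we have a contradiction.

 It remains to treat odd $a$. In this case $r\ge6$ and
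 $\{u,v\}=\{r,r-1\}$. Let $C_+=\{i\mid\nu_i>a\}$ and
 $C_-=\{i\mid\nu_i<a\}$, of sizes $\ell$ and $\ell'$.

 Suppose that a pair with $C=C'$ contributes to \eqref{eq:I}. Then $|C|=1$,
 since $u$ and $v$ are coprime, and $\nu$ differs from $(a,\dots,a)$ in
 exactly one position. Every $\gamma$ fixes this position and contributes
 $\sgn(\gamma)$, so $I=|\Gamma|^{-1}\sum_\gamma\sgn(\gamma)\ge0$. Hence the
 contributing pairs have $C\ne C'$, and so $(C,C')=(C_+,C_-)$. This means
 that $\ell$ divides $u$, that $\ell'$ divides $v$, and that
 \[
  \nu_i=a+\frac u\ell\ \ (i\in C_+),\qquad
  \nu_i=a-\frac v{\ell'}\ \ (i\in C_-),\qquad
  I=\frac{\ell\ell'}{|\Gamma|}\sum_{\gamma\in\Gamma^*}\sgn(\gamma),
 \]
 where $\Gamma^*$ consists of the elements having $C_+$ and $C_-$ as
 cycles. If $\ell=\ell'=1$, then $\Gamma^*=\Gamma$ and again $I\ge0$. In
 the other cases we find a constituent $S^\mu$ of $\C[S_n/H]$ with
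 $b(\mu)\ge b(\lambda)+2$, which contradicts \eqref{eq:constituents}.

 First suppose that $\ell\in\{1,u\}$ and $\ell'\in\{1,v\}$. As
 $\ell+\ell'\le r$ and $(\ell,\ell')\ne(1,1)$, we have
 $\{\ell,\ell'\}=\{1,r-1\}$. So $r-1$ parts of $\nu$ are equal to the same
 even number $a\pm1$, and $\Gamma$ acts trivially on $V_\nu[\nu]$. By
 \eqref{eq:SW}, $S^\nu$ is a constituent, and
 $b(\nu)-b(\lambda)=\binom{r-1}2\ge2$.

 Now suppose that $1<\ell<u$ or $1<\ell'<v$. The indicator function of
 $\Gamma^*$ is pulled back from a class function on
 $\Sym(C_+)\times\Sym(C_-)$. Since $I\ne0$, this product has an irreducible
 representation $\chi$ such that $\sgn\otimes\chi$ has a nonzero
 $\Gamma$-invariant vector. For partitions $\eta$ of $\ell$ and $\eta'$ of
 $\ell'$, consider the irreducible module
 \[
  L={\det}^a\otimes\Bigl(\bigl({\det}^{u/\ell-1}\otimes V_\eta\bigr)
  \boxtimes\C\boxtimes
  \bigl({\det}^{v/\ell'-1}\otimes V_{\eta'}\bigr)^*\Bigr)
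 \]
 of the Levi subgroup $GL_\ell\times GL_{r-\ell-\ell'}\times GL_{\ell'}$.
 The weight space $V_\eta[1,\dots,1]$ is $S^\eta$. Therefore $\eta$ and
 $\eta'$ can be chosen so that $L[\nu]\cong\sgn\otimes\chi$ as
 $\Gamma$-modules. The highest weight $\mu$ of $L$ has entries $\ge a$ on
 $C_+$, entries $\le a$ on $C_-$, and entries $a$ in between. Thus $\mu$ is
 dominant for $GL_r$, and $L\subset V_\mu$. By \eqref{eq:SW}, $S^\mu$ is a
 constituent of $\C[S_n/H]$. Moreover
 \[
  b(\mu)-b(\lambda)
  =\frac{(u-\ell)(\ell-1)}2+\frac{(v-\ell')(\ell'-1)}2+b(\eta)+b(\eta').
 \]
 Since $u\ge5$, a divisor $\ell$ of $u$ with $1<\ell<u$ satisfies
 $(u-\ell)(\ell-1)\ge4$. The same holds for $v$ and $\ell'$. Hence
 $b(\mu)\ge b(\lambda)+2$, as required.
\end{proof}

\begin{rem}
 For even $a$, the proof applies to every degree $k$ in which
 \eqref{eq:f} has a negative coefficient. The association isomorphism
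 $X_{r,n}\cong X_{n-r,n}$ \cite[Chapter III]{DO} is $S_n$-equivariant, so
 Theorems \ref{thm:plane} and \ref{thm:higher} also hold for $X_{n-r,n}$.
\end{rem}

\begin{rem}
 For $r=3$, the congruence condition in Theorem \ref{thm:higher} excludes
 exactly the even $n$, and it is necessary by Theorem \ref{thm:plane}. For
 $r=4,5$ and $n\equiv r\pm1\pmod{2r}$, $n\ge2r(r+2)$, formula
 \eqref{eq:Alexander} still shows that some cohomology group is not a
 direct sum of Young permutation modules. The last step of the proof breaks
 down there, because one of $u,v$ equals $4$. We do not know whether all
 the cohomology groups are permutation representations in these cases.
\end{rem}

\end{document}
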